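# Limit shapes of randomly pushed polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw a uniform direction, push the extreme vertex of a polytope one unit in that direction, and repeat. This chain is the vertex-moving form of the convex hull dynamics of a rapidly-exploring random tree, for which simulations suggest an equilateral triangle in the plane and a regular simplex in higher dimension. We prove that, in every dimension and from every initial polytope, the rescaled chain converges almost surely to a stable critical point of a mean width functional. In the plane the limit is always an equilateral triangle, and the angles satisfy a central limit theorem at rate $\sqrt{n/\log n}$. The simplex prediction fails for this chain in every dimension $d\ge3$: a regular simplex with $k\ge 3$ vertices is a possible limit if and only if $k\le\min(5,d+1)$.

*AMS classification:* 60D05, 62L20; secondary 52A22, 60F05.

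## 1 Introduction

This paper determines the long-run shape of a polytope whose vertices are pushed outwards in random directions. Let $d\ge2$, let $P_0\subset\mathbb R^d$ be a convex polytope with nonempty interior, and let $(U_n)_{n\ge1}$ be i.i.d. and uniform on the unit sphere. Let $v_n$ be the vertex of $P_n$ that maximizes $\langle\cdot,U_{n+1}\rangle$, and set
$$P_{n+1}=\operatorname{conv}\big((\operatorname{vert}P_n\setminus\{v_n\})\cup\{v_n+U_{n+1}\}\big).\tag{1}$$
A vertex is selected with probability equal to the measure of its normal cone, and pushing it enlarges that cone. The vertices therefore compete like the colours of a reinforced urn.

The question comes from motion planning. In an infinitely large ball, the convex hull of a rapidly-exploring random tree (RRT) obeys
$$K_{n+1}=\operatorname{conv}\big(K_n\cup\{v_n+U_{n+1}\}\big),\qquad K_0=\{0\},\tag{2}$$
where $v_n$ is now the extreme vertex of $K_n$. LaValle and Kuffner [13] observed three main branches at about $120^\circ$ in the plane, and $d+1$ branches pointing to the vertices of a regular simplex in dimension $d$. Arnold, Baryshnikov and LaValle [2] confirmed the triangle by simulation and studied the growth of the perimeter (see also [1]). They introduced dynamical systems on the space of shapes, whose basins of attraction explain why vertices disappear and why the shape settles on a regular polygon with at most four vertices. To our knowledge, no almost sure shape theorem was known for either (1) or (2).

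We prove such a theorem for (1). In the plane we exclude every limit other than the equilateral triangle, including the square, which has no linearly unstable direction. In higher dimension the limit shape is random, and it is never the regular $d$-simplex once $d\ge5$.

The planar rules (1) and (2) coincide as long as the polygon has no acute angle. At an acute angle, rule (2) may keep the old vertex. We do not prove a shape theorem for (2). For that chain we obtain only Corollary 3.1, which excludes the disc and all polygons whose angles are all obtuse.

Our method is to write the normalized vertices as a stochastic approximation with step $1/n$, as Laruelle and Pagès [12] do for randomized urns, and to treat the slow vertices as a remainder. Convergence comes from a Łojasiewicz inequality, in the spirit of [18]. The theorems on avoidance of traps [15, 4, 17] do not apply directly, because the equilibria form continua, the mean field is not smooth everywhere, and the square is degenerate. We use instead an exponential supermartingale, applied to the difference of two copies of the chain. Comparing two trajectories near a saddle is an idea familiar from [9].

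The equilibria that arise are the critical partitions of the propeller problem of Khot and Naor [10]. Its global maximum is attained by the planar triangle, as shown in [8] for $d=3$ and in [14, 7] for all $d$. We do not use these results. The chain can also select local maxima, and Appendix B determines which regular simplices are such maxima.

Section 2 proves convergence and stability in all dimensions. Section 3 treats the plane, and Section 4 treats regular simplices. The Appendix contains the general tools and a second variation computation.

**Notation.** $\sigma$ is the uniform probability on the sphere, $U$ has law $\sigma$, and $\mathcal F_n$ is generated by $U_1,\dots,U_n$. The Euclidean norm is $|\cdot|$. The vector $g$ is standard Gaussian, $c_d=\mathbb E|g|$, and $\varphi,\Phi$ are the standard normal density and distribution function. Constants in almost sure estimates may be random.

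## 2 Convergence and stability of the limit

### 2.1 The vertices as a stochastic gradient algorithm

For $x=(x^1,\dots,x^m)\in(\mathbb R^d)^m$, let $I(x,u)$ be the smallest index maximizing $\langle x^i,u\rangle$. Let $G(x,u)\in(\mathbb R^d)^m$ have component $u$ at this index and $0$ elsewhere. Put
$$p_i(x)=\mathbb P(I(x,U)=i),\qquad f(x)=\mathbb E\,G(x,U),\qquad w(x)=\mathbb E\max_i\langle x^i,U\rangle,$$
$$V(x)=w(x)-\tfrac12|x|^2,\qquad F(x)=f(x)-x .$$
The function $w$ is convex, $f(x)$ is a subgradient of $w$ at $x$, and $\sum_if^i(x)=0$.

The *labelled chain* starts from $m$ distinct points and follows $Y_{n+1}=Y_n+G(Y_n,U_{n+1})$. Then $X_n=Y_n/n$ is bounded and satisfies
$$X_{n+1}=X_n+\frac{F_n+\Delta M_{n+1}}{n+1},\qquad F_n=F(X_n),\tag{3}$$
where $\Delta M_{n+1}=G(X_n,U_{n+1})-f(X_n)$ is a bounded martingale increment.

Almost surely $P_n$ keeps a nonempty interior, since $v_n+U_{n+1}$ avoids any given hyperplane. Its number of vertices is nonincreasing, hence eventually constant. By the Markov property, it suffices to prove almost sure statements for the labelled chain on the event
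$$\mathcal C=\{\text{for all } n,\text{ all the points }Y_n^i\text{ are vertices of their convex hull}\}.$$

We will use three facts.

**(F1)** If the maximizing index at $x$ is unique for almost every $u$, then $f$, the $p_i$ and the covariance of $G(\cdot,U)$ are continuous at $x$. This follows by dominated convergence.

**(F2)** If $\xi^i\neq0$ for some $i$ with $p_i(x)>0$, then $\operatorname{Var}\langle\xi,G(x,U)\rangle>0$. Indeed, a nonzero linear form is not constant on a set of positive $\sigma$-measure.

**(F3)** If the $x^i$ are distinct and no three are collinear, then $w$ is $C^2$ near $x$, and
$$D^2w(x)[\xi,\xi]=\sum_{i<j}\frac{\mathbb E\big[\langle\xi^i-\xi^j,g\rangle^2\,\mathbf 1_{\{\langle x^i,g\rangle=\max_l\langle x^l,g\rangle\}}\ \big|\ \langle x^i-x^j,g\rangle=0\big]}{c_d\sqrt{2\pi}\,|x^i-x^j|}.\tag{4}$$
To see this, write $c_df^i=\mathbb E[g\prod_{j\ne i}\mathbf 1_{\{\langle v_j,g\rangle>0\}}]$ with $v_j=x^i-x^j$. The partial derivative in $v_j$ along a vector $\eta$ is
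$$\frac1{\sqrt{2\pi}|v_j|}\,\mathbb E\Big[g\langle\eta,g\rangle\prod_{l\ne i,j}\mathbf 1_{\{\langle v_l,g\rangle>0\}}\ \Big|\ \langle v_j,g\rangle=0\Big].$$
It is continuous because no $v_l$ is parallel to $v_j$. Summing these derivatives gives (4).

### 2.2 The convergence theorem

A polytope with vertex list $z$ is *stationary* if $f(z)=z$. It is *stable* if, in addition, $D^2w(z)[\xi,\xi]\le|\xi|^2$ for all $\xi$. It need not have full dimension.

**Theorem 2.1.** *Almost surely:*

*(a) $P_n/n$ converges in the Hausdorff metric to a stationary polytope, with vertex list $z$. Exactly one vertex of $P_n/n$ tends to each $z^i$, and it is pushed with asymptotic frequency $p_i(z)$.*

*(b) The limit polytope is stable.*

**Proof.** *Step 1 (Convergence of $X_n$).* By the convexity of $w$ and (3),
$$V(X_{n+1})\ge V(X_n)+\frac{|F_n|^2+\langle F_n,\Delta M_{n+1}\rangle}{n+1}-\frac C{n^2}.\tag{5}$$
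The martingale series in (5) converges, with tails $O(n^{-1/3})$. Since $V(X_n)$ is bounded, it converges to some $V_\infty$, and $\sum|F_n|^2/n<\infty$. Set
$$b_n^2=|F_n|^2+n^{-1/3},\qquad R_n=\sum_{l\ge n}\frac{b_l^2}{l+1}.$$
Summing (5) gives $V_\infty-V(X_n)\ge R_n-Cn^{-1/3}$.

Let $\chi_0$ be given by Theorem A.1 at the level $V_\infty$, and let $n$ be large. If $R_n\ge2Cn^{-1/3}$, then $V_\infty-V(X_n)\ge R_n/2$, so $1/b_n\le\chi_0(R_n/2)$. Otherwise $b_n^2\ge R_n/(2C)$. In both cases
$$1/b_n\le\chi(R_n),\qquad\chi(r):=\chi_0(r/2)+\sqrt{2C/r}.$$
The function $\chi$ is nonincreasing and integrable at $0$, and
$$\frac{b_n}{n+1}=\frac{R_n-R_{n+1}}{b_n}\le\int_{R_{n+1}}^{R_n}\chi .$$
Moreover $r\chi(r)\to0$ as $r\to0$, so eventually $b_n\ge R_n$. This gives $1/R_{n+1}-1/R_n\ge1/(n+1)$. We have proved
$$\sum_n\frac{|F_n|}n<\infty,\qquad R_n=O(1/\log n).\tag{6}$$
By (3), $X_n$ converges to some $x$. Also $\sum_ix^i=0$, because $\sum_iY^i_n$ is a random walk with centred steps.

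*Step 2 (The limit is stationary).* Let $N_n^i$ be the number of moves of point $i$ up to time $n$. Fix $j\ne i$, and let $e_l$ be the unit vector along $Y_l^i-Y_l^j$. A move of $i$ or $j$ at time $l+1$ increases their distance by at least $|\langle e_l,U_{l+1}\rangle|$. Hence, for every $\delta>0$,
$$|Y_n^i-Y_n^j|\ge\delta\big(N_n^i-\#\{l<n:|\langle e_l,U_{l+1}\rangle|<\delta\}\big).$$
The events counted here are independent, with a common probability that tends to $0$ with $\delta$. So $x^i=x^j$ implies $N^i_n=o(n)$, and therefore $x^i=0$. Since $\sum_iN_n^i=n$, it follows that $x\ne0$.

As $x$ is centred and nonzero, $\max_i\langle x^i,u\rangle>0$ for almost every $u$. Thus (F1) applies at $x$, and (6) gives $f(x)=x$. Let $J=\{i:x^i\ne0\}$. Then $p_i(x)>0$ exactly when $i\in J$, so $x^J=(x^i)_{i\in J}$ is the vertex list of a stationary polytope. The martingale law of large numbers gives $N_n^i/n\to p_i(x)$, which proves (a). We call the points outside $J$ *slow*.

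*Step 3 (Slow points are rarely selected).*

**Lemma 2.1.** *Let $z=(z^i)_{i\in J}$ be stationary, with $|J|\ge3$. For a configuration $y$, let $b$ be the barycentre of $y^J$, and let $\epsilon=\max_{i\notin J}|y^i-b|$. If $y^J$ is close to $z$, then*
$$\sum_{i\notin J}p_i(y)\le C\epsilon^2,\qquad w(y)\le w(y^J)+C\epsilon^3 .$$

*Proof of Lemma 2.1.* Suppose that $u$ selects an index outside $J$. The numbers $\langle y^j-b,u\rangle$, $j\in J$, are at most $\epsilon$ and sum to zero, so all are $O(\epsilon)$. Two of the vectors $y^j-b$ are uniformly linearly independent. Such $u$ therefore form a set of measure $O(\epsilon^2)$. On this set the two maxima differ by at most $\epsilon$. ∎

Suppose that $|J|\ge3$, and let $D_n=\sum_{i\notin J}N_n^i=o(n)$. Since $\sum_iY_n^i=O(n^{3/5})$, the lemma applies to $X_n$ with $\epsilon=O((D_n+n^{3/5})/n)$. For large $n$ it gives
$$\mathbb E[D_{n+1}-D_n\mid\mathcal F_n]\le \frac{D_n}{4n}+n^{-3/4}.$$
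By the Robbins–Siegmund theorem, $D_n/\sqrt n$ is bounded. A second application of the lemma yields
$$\sum_{i\notin J}p_i(X_n)=O(n^{-4/5}).\tag{7}$$

*Step 4 (Stability).* For two points, $w=c|x^1-x^2|$. A stationary segment has length $2c$, so $D^2w[\xi,\xi]\le\frac12|\xi^1-\xi^2|^2\le|\xi|^2$ and it is stable.

Now fix $J$ with $|J|\ge3$, and a stationary $z=(z^i)_{i\in J}$ that is not stable. We apply Theorem A.2 to $Z_n=Y_n^J$, with $h=f$ and $H=D^2w(z)$. By (F1)–(F3) and (7), there is an open ball $B$ around $z$ such that the three conditions of that theorem hold eventually whenever the nonzero indices of $x$ form the set $J$ and $x^J\in B$. This event is therefore null. Countably many such balls cover all unstable $z$, which proves (b). ∎

## 3 The planar chain

### 3.1 Edges and angles

Let $x^1,\dots,x^k$ be the vertices of a convex polygon in counterclockwise order, with indices taken modulo $k$. The edge from $x^j$ to $x^{j+1}$ has length $L_j$, unit vector $t_j$ and polar angle $\psi_j$. The exterior angle at $x^j$ is $\theta_j=\psi_j-\psi_{j-1}$. Put $s_j=\sin\theta_j$ and $\gamma_j=1/(2\pi L_j)$.

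Cauchy's formula gives $w=\frac1{2\pi}\sum L_j$, so $f^j=(t_{j-1}-t_j)/(2\pi)$. Let $\partial$ denote differentiation along $f$. Projecting $f^{j+1}-f^j$ on $t_j$ and on its normal gives
$$\partial L_j=\frac{2-\cos\theta_j-\cos\theta_{j+1}}{2\pi},\qquad\partial\psi_j=\gamma_j(s_j-s_{j+1}).\tag{8}$$
Angles are invariant under dilation, so their derivatives along $f$ and $F$ agree. The differential of $\psi=(\psi_j)$ is onto, because each edge line can be rotated separately.

### 3.2 Convergence to the equilateral triangle

**Theorem 3.1.** *Let $d=2$. Almost surely, $P_n$ is a triangle for all large $n$, and $P_n/n$ converges to an equilateral triangle centred at $0$ with side $3/(2\pi)$.*

**Proof.** We work on $\mathcal C$, with $m\ge3$, and write $x=\lim X_n$. If the limit is not a segment, it contains $0$ in its interior, so there are no slow points.

*Step 1 (Stable polygons).* Consider a stable polygon with $k\ge3$ vertices. By (8), all the $s_j$ are equal and $2\pi L_j=2-\cos\theta_j-\cos\theta_{j+1}$. Differentiating the second identity in (8) at this polygon gives
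$$D\psi\circ DF=\operatorname{diag}(\gamma)\,B\circ D\psi,$$
where $B$ is the symmetric matrix of the form $\eta\mapsto\sum_j\cos\theta_j\,(\eta_j-\eta_{j-1})^2$. As $D\psi$ is onto, every eigenvalue of $\operatorname{diag}(\gamma)B$ is an eigenvalue of $DF=D^2w-\mathrm{Id}$. Stability forces $B$ to be negative semidefinite, so at most one $\theta_j$ is smaller than $\pi/2$.

If exactly one is, call it $\theta$. The others equal $\pi-\theta$, so $(k-2)\theta=(k-3)\pi$, which has no solution in $(0,\pi/2)$. Hence all the $\theta_j$ are equal and at least $\pi/2$. The polygon is either a square or an equilateral triangle of side $3/(2\pi)$.

*Step 2 (The square is not a limit).* Suppose that $x$ is a square, and fix its cyclic labelling. We work in a small fixed neighbourhood of the set of stationary squares. The coefficients and martingale increments below are set to $0$ when $X_n$ is outside it. Write
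$$\theta_{1},\theta_3=\tfrac\pi2+\zeta\pm\alpha,\qquad\theta_{2},\theta_4=\tfrac\pi2-\zeta\pm\beta,\qquad T=L_1-L_2+L_3-L_4 .$$
We will show that $\alpha\beta$ is nearly conserved and cannot tend to $0$.

We first bound $F_n$ and $T$. Some $l\in[n,2n]$ has $|F_l|^2\le2R_n$. By (3) and Cauchy–Schwarz, $|X_l-X_n|=O(\sqrt{R_n}+n^{-1/3})$. Since $F$ is Lipschitz near $x$, (6) bounds $F_n$. Next, (8) gives $\partial T=0$, so $T(Y_n)$ is a martingale with bounded increments plus $O(\log n)$. Thus
$$|F_n|=O\big((\log n)^{-1/2}\big),\qquad T(X_n)=O\big(\sqrt{\log\log n/n}\big).\tag{9}$$

By (8), all differences $s_i-s_j$ are $O(|F|)$. Since
$$s_1-s_3=-2\sin\zeta\sin\alpha,\qquad s_2-s_4=2\sin\zeta\sin\beta,$$
we have $|\zeta|(|\alpha|+|\beta|)=O(|F|)$. Projecting $\sum L_jt_j=0$ on the bisector at $x^2$ gives
$$(L_2-L_1)\sin\tfrac{\theta_2}2+L_3\sin\big(\tfrac{\theta_2}2+\theta_3\big)-L_4\sin\big(\tfrac{\theta_2}2+\theta_1\big)=0 .$$
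The three sines are close to $1/\sqrt2$, and $L_3-L_4=T+L_2-L_1$. Therefore $L_1-L_2$ and $L_3-L_4$ are $O(|\alpha|+|T|)$. In the same way, $L_1-L_4$ and $L_2-L_3$ are $O(|\beta|+|T|)$.

Now (8) gives
$$2\partial\alpha=(\gamma_1+\gamma_4)(s_1-s_3)+(\gamma_1-\gamma_2)(s_3-s_2)+(\gamma_4-\gamma_3)(s_3-s_4),$$
$$2\partial\beta=(\gamma_1+\gamma_2)(s_2-s_4)+(\gamma_1-\gamma_4)(s_4-s_1)+(\gamma_2-\gamma_3)(s_4-s_3).$$
Inserting the preceding estimates, we obtain
$$\partial\alpha=-2\gamma_1\alpha\sin\zeta+O\big(|F|(|\alpha|+|T|)\big),\qquad\partial\beta=2\gamma_1\beta\sin\zeta+O\big(|F|(|\beta|+|T|)\big).$$
By Taylor's formula and (9), the sequences $\alpha_n=\alpha(X_n)$ and $\beta_n=\beta(X_n)$ satisfy
$$\alpha_{n+1}=\Big(1+\frac{\rho_n}n\Big)\alpha_n+\frac{\varepsilon_{n+1}+r_n}n,\qquad\beta_{n+1}=\Big(1+\frac{\rho'_n}n\Big)\beta_n+\frac{\varepsilon'_{n+1}+r'_n}n.\tag{10}$$
Here $\rho_n,\rho_n',r_n,r_n'$ are $\mathcal F_n$-measurable, and
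$$\rho_n,\rho'_n\to0,\qquad\rho_n+\rho'_n=O(|F_n|),\qquad r_n,r_n'=o(n^{-1/2}).$$
We may assume $|\rho_n|,|\rho'_n|\le\frac12$. The martingale increments $\varepsilon,\varepsilon'$ are bounded. By (F1) and (F2), their conditional variances eventually exceed a deterministic positive constant.

Put $\Delta_n=n\alpha_n$. Its conditional mean increment is $(1+o(1))\Delta_n/n+o(n^{-1/2})$. So, for a deterministic $c>0$ and all large $n$,
$$\mathbb E[\Delta_{n+1}^2-\Delta_n^2\mid\mathcal F_n]\ge\frac{3\Delta_n^2}{2n}+c\Big(1+\frac{\Delta_n^2}n\Big).$$
Apply Lemma A.1 with $Q(\Delta)=\Delta^2$ and $\lambda=3/4$, stopping when this inequality fails or the neighbourhood is left. By Lévy's zero–one law, almost surely $\alpha_n$ is not $o(n^{-1/4})$.

Let $\pi_n=\prod_{l<n}(1+\rho_l/l)=n^{o(1)}$. By (10), $\alpha_n/\pi_n$ converges, with error $O(n^{-1/3})$. A zero limit would give $\alpha_n=o(n^{-1/4})$, so the limit is nonzero. The same holds for $\beta_n/\pi_n'$, where $\pi'_n$ is defined from $\rho'$. By (6), $\pi_n\pi_n'$ has a nonzero limit. Hence so does $\alpha_n\beta_n$, which contradicts convergence to a square.

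*Step 3 (A volume estimate).* To exclude the segment we must control edges that join two slow points. Let $\kappa(y)$ be the probability that the two largest of the numbers $\langle y^i,U\rangle$ differ by at most $1$.

**Lemma 3.1.** *Almost surely, $\sum_{l\le n}\kappa(Y_l)=O(\log n)$.*

*Proof of Lemma 3.1.* Fix a nonempty set $S$ of indices and the positions of the other points. Consider the chain on $(\mathbb R^d)^S$, killed when an index outside $S$ is selected. For fixed $u$, one step translates the set where $i$ leads in direction $u$ onto the set where $i$ leads by more than $1$. These images are disjoint. Hence, for measurable $\phi\ge0$,
$$\int\mathbb E_y[\phi(Y_1);\text{alive}]\,dy\le\int\phi\,(1-\kappa)\,dy\le\int\phi\, e^{-\kappa}\,dy.$$
Iterating this inequality gives
$$\int_{|y|\le R}\mathbb E_y\Big[\exp\sum_{l=1}^n\kappa(Y_l);\text{alive}\Big]dy\le C(R+n)^{dm}.$$
Multiply by $n^{-dm-2}$ and sum over $n$. For Lebesgue-almost every $y$, the lemma then holds almost surely on survival.

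For the original chain, let $S$ be the set of indices selected infinitely often. There is a time $N$ by which each index of $S$ has been selected twice, and after which no other index is selected. On the event that the first $N$ selections are $i_1,\dots,i_N$, the vector $Y_N$ equals $(Y_0^i+\sum_{l:i_l=i}U_l)_i$. For a fixed list $(i_l)$, the latter vector has independent components, and those indexed by $S$ have densities. The Markov property and a countable union over $S$, $N$ and the lists finish the proof. ∎

*Step 4 (The segment is not a limit).* Suppose that $x^1=-x^2$, with $|x^1|=1/\pi$, and that all other points are slow. For an integer $K$, call a time $n$ *$K$-flat* if some line through two slow points passes within distance $K$ of both $Y_n^1$ and $Y_n^2$.

There are only finitely many $K$-flat times. Indeed, let $n$ be a large one, with $X_n$ close to a stationary segment. Take the line as horizontal axis, with $Y_n^1$ on the right. With a probability depending only on $K$, the next $3K$ directions lie within $10^\circ$ of $(-1,-1)$, and the following $18K$ lie within $10^\circ$ of $(1,1)$. The ordinate of $Y^2$ then lies in $[-4K,-K/2]$, and that of $Y^1$ is at least $8K$. So $[Y^1,Y^2]$ meets the axis to the left of both slow points, and one of them is not a vertex. By Lévy's zero–one law, infinitely many such times are incompatible with $\mathcal C$.

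Suppose that two slow points are adjacent at time $n$. Let $\Theta_n$ be the sum of the exterior angles at the slow points on their boundary arc from $Y^1_n$ to $Y_n^2$. Both ends of this arc lie within $Cn\Theta_n$ of the line through the two points. Hence $n\Theta_n\to\infty$ along such times. Some slow point on the arc has exterior angle at least $\Theta_n/m$, and it has a slow neighbour at a distance $L=o(n)$. The directions in its normal cone within angle $1/L$ of the normal to their common edge contribute to $\kappa$. Therefore
$$n\kappa(Y_n)\ge\frac n{2\pi}\min\Big(\frac{\Theta_n}m,\frac1L\Big)\to\infty$$
along such times. By Lemma 3.1, there are infinitely many times at which no two slow points are adjacent. In particular $m\le4$.

Let $m=4$, and suppose that the slow points are adjacent at a large time $n$ but not at time $n+1$. One of them changes side with respect to the line $Y^1Y^2$, so at time $n$ it is within distance $2$ of that line. Its projection is $\lambda Y_n^1+(1-\lambda)Y_n^2$ with $\lambda=\frac12+o(1)$. Both $Y_n^1$ and $Y^2_n$ lie on the same side of the line through the slow points, so $n$ is $5$-flat. This happens finitely often. The cyclic order is therefore eventually $(1,3,2,4)$, up to reversal.

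Thus, for $m=3$ or $4$, eventually $f(X_n)=\nabla\tilde w(X_n)$, where $2\pi\tilde w$ is the length of the closed polygonal line $(1,3,2)$ or $(1,3,2,4)$. The function $\tilde w$ is smooth near $x$. If $\xi_\perp^i$ denotes the component of $\xi^i$ normal to the segment, then
$$D^2\tilde w(x)[\xi,\xi]=\sum_{\text{edges }ij}\frac{(\xi_\perp^i-\xi_\perp^j)^2}{2\pi|x^i-x^j|}.$$
Take $\xi$ normal to the segment, equal to $-1$ at the two ends and to $1$ at the slow points. The form equals $4>3=|\xi|^2$ if $m=3$, and $8>4=|\xi|^2$ if $m=4$. So it has an eigenvalue larger than $1$.

On vectors supported by the slow points, the form is at most $|\xi|^2$. A corresponding eigenvector therefore has a nonzero component at one of the two ends, and (F2) applies to it. Theorem A.2, with $Z_n=Y_n$ and $h=\nabla\tilde w$, excludes all segment limits near $x$. Finitely many such neighbourhoods cover the stationary segments.

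The limit is thus the equilateral triangle, and $m=3$. ∎

**Corollary 3.1.** *Almost surely, the planar RRT hull (2) has an acute angle at infinitely many times. In particular, its shape converges neither to a disc nor to a polygon whose angles are all obtuse.*

**Proof.** If $K_n$ has no acute angle, any two directions in the same normal cone have a nonnegative scalar product. Then $v_n+U_{n+1}$ dominates $v_n$ on the whole normal cone of $v_n$, and the rules (1) and (2) agree. If this held at all large times, Theorem 3.1 would make $K_n$ eventually an acute triangle, a contradiction. Finally, a Hausdorff limit of polygons with an acute angle has a normal cone of opening at least $\pi/2$. ∎

### 3.3 Fluctuations of the angles

Label the vertices at the first time when $P_n$ is a triangle. Let $\delta_n\in\mathbb R^3$ be the vector of its exterior angles minus $2\pi/3$, and let $\mathbf 1=(1,1,1)^t$.

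**Theorem 3.2.** *We have the convergence in law*
$$\sqrt{\frac n{\log n}}\;\delta_n\longrightarrow\mathcal N(0,\Gamma),\qquad\Gamma=\frac{\pi^2}3\Big(\mathrm{Id}-\frac13\mathbf 1\mathbf 1^t\Big).$$

**Proof.** By the strong Markov property we may start from a triangle. Since $\gamma_j\to\frac13$ and $\cos\theta_j\to-\frac12$, equation (8) gives
$$\delta_{n+1}=\Big(1-\frac1{2n}\Big)\delta_n+\frac{\varepsilon_{n+1}+r_n}n,\qquad r_n=O\Big(|\delta_n|^2+|\delta_n|\max_j|\gamma_j(X_n)-\tfrac13|+\frac1n\Big),$$
for large $n$, with bounded martingale increments $\varepsilon_n$. As $r_n=o(|\delta_n|)+O(1/n)$, the Robbins–Siegmund theorem applied to $n^{2/3}|\delta_n|^2$ gives $\delta_n=O(n^{-1/3})$. Summing the first identity in (8) then gives $L_j(Y_n)=3n/(2\pi)+O(n^{2/3})$. Hence $r_n=O(n^{-2/3})$, and
$$\sqrt n\,\delta_n=\sum_{l<n}\frac{\varepsilon_{l+1}}{\sqrt l}+O(1).$$

In the limit triangle, push a vertex in a direction at angle $t$ from its bisector. To first order, the three angles change by $\frac{2\pi}3\big(\cos t,-\cos(t-\frac\pi3),-\cos(t+\frac\pi3)\big)$. This vector has squared norm $2\pi^2/3$ for every $t$. The limiting conditional covariance of $\varepsilon_n$ therefore has trace $2\pi^2/3$. It is invariant under permutations and annihilates $\mathbf 1$, so it equals $\Gamma$. The martingale central limit theorem concludes the proof. ∎

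## 4 Regular simplices in higher dimension

**Theorem 4.1.** *Let $d\ge3$, and let $P_0$ be any polytope with nonempty interior.*

*(a) For $k\ge3$, the limit of $P_n/n$ is a regular simplex with $k$ vertices with positive probability if and only if $k\le\min(5,d+1)$.*

*(b) Almost surely, some vertex is pushed with asymptotic frequency greater than $1/750$.*

**Remark.** The bound in (b) depends neither on $d$ nor on $P_0$. For a regular $d$-simplex, every frequency would be $1/(d+1)$.

**Proof.** *(a)* By symmetry, the stationary regular simplices with $k\le d+1$ vertices form a single orbit of the orthogonal group. Let $z$ be one of them. If $k\ge6$, it is not stable by Theorem B.1, so Theorem 2.1 excludes it. Assume now that $3\le k\le5$.

*Step 1 (A trapping region).* For $m\ge k$, let $\mathcal O$ be the orbit of $(z,0,\dots,0)$, and put $V^*=V(z)$. With the notation of Lemma 2.1 and $J=\{1,\dots,k\}$, near $\mathcal O$ we have
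$$V(y)\le V(y^J-b)-\frac k2|b|^2-\frac12\sum_{i\notin J}|y^i|^2+C\epsilon^3 .$$
Also $V(y')\le\frac12(w(y')/|y'|)^2$, with equality at exactly one point of each ray. Theorem B.1 therefore shows that $V<V^*$ near $\mathcal O$, except on $\mathcal O$ itself. By Theorem A.1, $F$ has no zero near $\mathcal O$ other than its points.

Choose $\eta$ so that these properties hold within distance $2\eta$ of $\mathcal O$, and so that the first $k$ points are vertices there. Choose $a>0$ with $V\le V^*-2a$ at distances between $\eta$ and $2\eta$. These choices can be made uniformly for $m$ up to the number of vertices of $P_0$.

Start the clock at a large time $n_0$, with $X_{n_0}$ within distance $\eta$ of $\mathcal O$ and $V(X_{n_0})>V^*-a$. Deleting a point that has ceased to be a vertex does not decrease $V$ or increase the distance to $\mathcal O$. So (5) applies to the chain (1). By Doob's inequality, with probability at least $\frac12$ we have $V(X_n)>V^*-2a$ forever. The steps are smaller than $\eta$, so the chain then stays within distance $\eta$ of $\mathcal O$. Its limit is a zero of $F$, and hence lies in $\mathcal O$.

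*Step 2 (Reaching the region).* Put $e_i=z^i/|z^i|$, so that $\langle e_i,e_j\rangle\le-\frac14$ for $i\ne j$. Take $\delta$ small, depending on $P_0$, and then $N$ large. With positive probability, the first $N$ directions are within $\delta$ of $e_1$, the next $N$ are within $\delta$ of $e_2$, and so on up to $e_k$.

At the start of each block some vertex has not yet moved, since there are at least $d+1\ge k$ vertices. Such a vertex is selected, because those already moved have very negative scalar products with the current direction. For $\delta$ small, the same vertex is selected throughout the block. The final configuration is within $C(N\delta+1)$ of $(Ne_1,\dots,Ne_k,0,\dots,0)$. Since (1) is time-homogeneous, Step 1 applies with $n_0=\lfloor N/|z^1|\rfloor$.

*(b)* Let $z$ be stable, and let $z^i$ be a vertex of largest norm. Let $A$ be its normal cone, $p=p_i(z)$, $e=z^i/|z^i|$ and $t=\langle e,g\rangle$. Integrals below are taken with respect to Gaussian volume or Gaussian surface measure.

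Stationarity gives $c_d|z^i|=\int_At$. It also gives $e\in A$, because $A$ is a convex cone. Since $z$ is centred, $t\ge0$ on $A$. Test (4) with $\xi^i=e$ and all other components zero. As $|z^i-z^j|\le2|z^i|$, stability yields
$$\int_{\partial A}t^2\le2\int_At.$$
Let $\mathcal I=\varphi\circ\Phi^{-1}$. Apply the coarea formula and the Gaussian isoperimetric inequality to $t^2\mathbf 1_A$. The concavity of $\mathcal I$ gives
$$\frac{\mathcal I(p)}p\int_At^2\le\int_{\partial A}t^2+2\int_At\le4\int_At .$$
Since $e\in A$, the sections of $A$ orthogonal to $e$ increase with $t$. Therefore
$$\frac{\int_At^2}{\int_At}\ge\frac{\int_0^\infty t^2\varphi(t)\,dt}{\int_0^\infty t\varphi(t)\,dt}=\sqrt{\frac\pi2},$$
and $\mathcal I(p)/p<3.2$. This ratio decreases in $p$ and exceeds $3.28$ at $p=\Phi(-3)$. Hence $p>\Phi(-3)>1/750$. ∎

# Appendix

## A Tools for convergence and non-convergence

**Theorem A.1** (Kurdyka–Łojasiewicz inequality). *For every $v\in\mathbb R$ and every bounded set $B$, there are $r>0$ and a nonincreasing integrable function $\chi_0$ on $(0,r)$ such that*
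$$\chi_0(|V(x)-v|)\,|F(x)|\ge1\qquad\text{whenever }x\in B\text{ and }0<|V(x)-v|<r.$$

**Proof.** By [3], which extends [11], this inequality holds for every locally Lipschitz function definable in an o-minimal structure, with any Clarke subgradient in place of $F(x)$. Our $F(x)$ is a Clarke subgradient of $V$. Up to a constant factor, $w(x)$ is the volume of
$$\{(u,s):|u|\le1,\ \langle x^1,u\rangle\le s\le\max_i\langle x^i,u\rangle\}.$$
These sets form a semialgebraic family. By [5], their volume is a polynomial in globally subanalytic functions of $x$ and their logarithms. So $V$ is definable in $\mathbb R_{\rm an,exp}$, which is o-minimal [6]. ∎

**Lemma A.1.** *Let $\lambda>\frac12$ and $c,K>0$. There is $\rho<1$, depending only on these constants, with the following property. Let $Q$ be a quadratic form with $|Q(z)|\le|z|^2$, let $(\Delta_l)_{l\ge n}$ be adapted with $Q(\Delta_n)\ge0$, and let $\tau\ge n$ be a stopping time. Suppose that, for $n\le l<\tau$, we have $|\Delta_l|\le Kl$, $|\Delta_{l+1}-\Delta_l|\le K$ and*
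$$\mathbb E[Q(\Delta_{l+1})-Q(\Delta_l)\mid\mathcal F_l]\ge\frac{2\lambda}lQ(\Delta_l)+c\Big(1+\frac{|\Delta_l|^2}l\Big).\tag{11}$$
*Then $\mathbb P(\tau=\infty,\ \Delta_l=o(l^\lambda)\mid\mathcal F_n)\le\rho$.*

**Proof.** Put $a_n=1/n$ and $a_{l+1}=a_l/(1+2\lambda/l)$. Then $n^{2\lambda-1}l^{-2\lambda}\le a_l\le1/l$, so $\sum_{l>n}a_l\ge4^{-\lambda}$. For fixed $n$, we also have $a_l=O(l^{-2\lambda})$.

Let $S_l=a_lQ(\Delta_l)$ and $m_l=a_{l+1}(1+|\Delta_l|^2/l)$. For $l<\tau$, the increment of $S_l$ is at most $Ca_{l+1}(1+|\Delta_l|)$ in absolute value. Thus
$$|S_{l+1}-S_l|\le C,\qquad(S_{l+1}-S_l)^2\le Cm_l,\qquad\mathbb E[S_{l+1}-S_l\mid\mathcal F_l]\ge cm_l,$$
with $C=C(\lambda,K)$. Use $e^{-s}\le1-s+s^2$ for $|s|\le1$. For a small $\eta=\eta(\lambda,c,K)$, the process
$$\exp\Big(-\eta S_l+\frac{\eta c}2\sum_{n<j\le l}a_j\Big),$$
stopped at $\tau$, is a supermartingale with initial value at most $1$. On the event in the statement, $S_l\to0$. Fatou's lemma gives the result with $\rho=\exp(-\eta c\,4^{-\lambda}/2)$. ∎

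**Theorem A.2.** *Let $Z_n$ consist of some of the coordinates of $Y_n$. Let $H$ be a symmetric matrix, and let $\Pi$ be the orthogonal projection on its eigenspaces with eigenvalues larger than $1$. For every $c\in(0,1)$ there is $\delta>0$ with the following property. If $h$ is $C^1$ on a ball $B$ and $\|Dh-H\|\le\delta$ there, then the probability that*
$$Z_n/n\in B,\qquad\big|\mathbb E[Z_{n+1}-Z_n\mid\mathcal F_n]-h(Z_n/n)\big|\le n^{-2/3},\qquad\operatorname{tr}\operatorname{Cov}(\Pi Z_{n+1}\mid\mathcal F_n)\ge c$$
*all hold for all large $n$ is zero.*

**Proof.** Choose $\lambda>1$ smaller than every eigenvalue of $H$ that exceeds $1$. Put
$$Q(z)=|\Pi z|^2-\frac c8|z-\Pi z|^2,$$
and write $Q(\cdot,\cdot)$ for the associated bilinear form. There is $b>0$ with $Q(z,Hz)\ge\lambda Q(z)+2b|z|^2$ for all $z$. Take $\delta=b/2$.

After a large time $n$, continue the chain with two independent sequences of directions, and use their joint filtration. Let $\Delta_l$ be the difference of the two copies of $Z_l$. Then $\Delta_n=0$ and $|\Delta_l|\le2l$. Let $\tau$ be the first time $l\ge n$ at which either copy violates one of the three conditions.

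For $l<\tau$, the increment $D=\Delta_{l+1}-\Delta_l$ has conditional mean $H\Delta_l/l$, up to an error of at most $\delta|\Delta_l|/l+2l^{-2/3}$. By independence and $|D|\le2$, we have $\mathbb E[Q(D)\mid\mathcal F_l]\ge2c-c/2$. Since $4|\Delta_l|l^{-2/3}\le b|\Delta_l|^2/l+4l^{-1/3}/b$, for $n$ large we obtain
$$\mathbb E[Q(\Delta_{l+1})-Q(\Delta_l)\mid\mathcal F_l]\ge\frac{2\lambda}lQ(\Delta_l)+\frac{2b|\Delta_l|^2}l+c .$$
As $\lambda>1$, the condition $\Delta_l=o(l^\lambda)$ always holds. Lemma A.1 gives $\mathbb P(\tau=\infty\mid\mathcal F_n)\le\rho$.

Let $E_N$ be the event that the three conditions hold from time $N$ on. For large $n\ge N$, conditional independence gives $\mathbb P(E_N\mid\mathcal F_n)^2\le\rho<1$. Lévy's zero–one law yields $\mathbb P(E_N)=0$. ∎

## B The second variation at a regular simplex

**Theorem B.1.** *Let $z$ be a stationary regular simplex with $k$ vertices, $3\le k\le d+1$. If $k\le5$, then $z$ is a strict local maximizer of $w(x)/|x|$ among centred configurations of $k$ points, up to dilations and orthogonal maps. If $k\ge6$, then $z$ is not stable.*

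**Proof.** *Step 1 (Reduction to one inequality).* Let $\Pi_0$ be the orthogonal projection of $\mathbb R^k$ on $\mathbf 1^\perp$. After normalization, the centred configurations near $z$ have Gram matrices $\Pi_0+A$, where $A$ is any small symmetric matrix with $A\mathbf 1=0$ and $\operatorname{tr}A=0$. Up to a constant factor, $w(x)/|x|$ is the expected maximum $\Psi(A)$ of a centred Gaussian vector with covariance $\mathrm{Id}+A$.

For $y\in\mathbb R^k$, put
$$u(y)=\mathbb E\max_i(g_i+y_i)=u(0)+\int_{\mathbb R}\Big(\Phi(t)^k-\prod_i\Phi(t-y_i)\Big)dt .$$
Expand $\sum_i\log\Phi(t-y_i)$ for $y\in\mathbf 1^\perp$. The quadratic term of $u$ is a multiple of $|y|^2$. Its quartic term is $a\sum y_i^4-b|y|^4$ for some real $a$, with
$$b=\frac18\int\Phi^k\big((\log\Phi)''\big)^2>0.$$
By Plackett's identity [16], differentiating the covariance along $A$ amounts to applying $\frac12\sum A_{ij}\partial_i\partial_j$ to $u$. Hence $D\Psi(0)=0$ and
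$$D^2\Psi(0)[A,A]=6a\sum_iA_{ii}^2-4b\sum_{i,j}A_{ij}^2 .$$

Write $A=A'+A''$, where $A'$ has zero diagonal and $A''=\Pi_0\operatorname{diag}(\epsilon)\Pi_0$ with $\sum\epsilon_i=0$. This is possible because $A''$ has diagonal $(1-2/k)\epsilon$. The two parts are orthogonal for the form above, and the form is negative on nonzero $A'$.

For the second part, $\Psi(sA'')=\mathbb E\max_i\sqrt{1+s\epsilon_i}\,g_i$. Put
$$\omega=\int\varphi^2\Phi^{k-2},\qquad q=\int t^2\varphi^2\Phi^{k-2}.$$
At $r=\mathbf 1$, each partial derivative of $r\mapsto\mathbb E\max_ir_ig_i$ equals $\int t\varphi\Phi^{k-1}=(k-1)\omega$. By (4), its Hessian is the form $\eta\mapsto q\sum_{i<j}(\eta_i-\eta_j)^2$. Therefore
$$D^2\Psi(0)[A'',A'']=\tfrac14|\epsilon|^2\big(kq-(k-1)\omega\big).$$
If $q/\omega<(k-1)/k$, then $\Psi$ has a strict local maximum at $0$. If $q/\omega>(k-1)/k$, then $V$ has a positive second derivative along a smooth curve of constant norm through the critical point $z$, so $z$ is not stable.

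*Step 2 (The sign).* Put $j=k-2$. For $k=3$, symmetry gives $q/\omega=\frac12<\frac23$. For $j\ge2$, integration by parts with $(\varphi^2)''=(4t^2-2)\varphi^2$ gives
$$4q-2\omega=\tfrac23j(j-1)\int\varphi^4\Phi^{j-2}.$$
Let $S=2\Phi(g_1/\sqrt2)-1$ and $S'=2\Phi(g_1/2)-1$. The last identity becomes
$$\frac q\omega=\frac12+\frac{j(j-1)}{3\sqrt2\,\pi}\cdot\frac{\mathbb E(1+S')^{j-2}}{\mathbb E(1+S)^j}.$$
Sheppard's formula gives
$$\mathbb ES^2=\tfrac2\pi\arcsin\tfrac13\in(0.216,0.217),\qquad\mathbb ES'^2=\tfrac2\pi\arcsin\tfrac15\in(0.128,0.129).$$
Any symmetric variable $W$ with $|W|\le1$ satisfies, for $l\ge1$,
$$1+\binom l2\mathbb EW^2\le\mathbb E(1+W)^l\le1+(2^{l-1}-1)\,\mathbb EW^2 .$$
With $13.32<3\sqrt2\,\pi<13.33$, these bounds give the following values.

| $k$ | $4$ | $5$ | $6$ | $8$ |
|---|---|---|---|---|
| $q/\omega$ | $<0.63$ | $<0.78$ | $>0.90$ | $>1.01$ |
| $(k-1)/k$ | $3/4$ | $4/5$ | $5/6$ | $7/8$ |

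Finally, $q/\omega$ is nondecreasing in $k$. Indeed, it is the second moment of the density on $(0,\infty)$ proportional to $\varphi^2(\Phi^j+(1-\Phi)^j)$. The ratio of two consecutive densities is proportional to
$$\frac12+\Big(\Phi-\frac12\Big)\frac{\Phi^j-(1-\Phi)^j}{\Phi^j+(1-\Phi)^j},$$
which increases in $t$. So $q/\omega>0.9>6/7$ for $k=7$, and $q/\omega>1$ for all $k\ge8$. ∎
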